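\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\newcommand{\res}{\textnormal{res}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Np}{\mathcal{N}_p}
\newcommand{\Fw}{\hat F_\omega}
\newcommand{\Qab}{\mathbb{Q}_{\textnormal{ab}}}
\newcommand{\Qsolv}{\mathbb{Q}_{\textnormal{solv}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defu}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem*{notation*}{Notation and conventions}

\begin{document}

\title{Sylow normalizers in absolute Galois groups of Hilbertian fields}
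\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a countable Hilbertian field, $L/K$ a finite Galois extension, $Q$ a $p$-Sylow subgroup of $\Gal(L)$, and $N$ the normalizer of $Q$ in $\Gal(K)$. We determine $N/Q$: it is the free pro-$p'$ extension of $\Gal(L/K)$ of countable rank. If $\cd_p\Gal(K)\le 1$, we also determine $N$, and find that it is isomorphic to the corresponding normalizer in a free profinite group. In this sense the conjectures of Fried--V\"olklein and of Shafarevich hold locally at every prime. The results also apply to the maximal solvable extension of $\mathbb{Q}$.
\end{abstract}

\section{Introduction}

A field $K$ is Hilbertian if each irreducible $f\in K[t,X]$ that is separable in $X$ remains irreducible under infinitely many substitutions $t\mapsto a\in K$. Number fields are examples, and so are their abelian extensions.

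Hilbertianity turns Galois extensions of $K(t)$ into Galois extensions of $K$. It is therefore expected to make $\Gal(K)$ resemble $\Fw$, the free profinite group of countable rank. Three conjectures express this expectation, each implying the next:
\begin{itemize}
\item every finite split embedding problem over a Hilbertian field has a solution (D\`ebes and Deschamps, \cite{DD});
\item if $K$ is a countable Hilbertian field and $\Gal(K)$ is projective, then $\Gal(K)\cong\Fw$ (Fried and V\"olklein, \cite{FV});
\item the maximal abelian extension $\Qab$ of $\mathbb{Q}$ satisfies $\Gal(\Qab)\cong\Fw$ (Shafarevich).
\end{itemize}
Pop \cite{Pop} proves the first two for ample fields. It is not known whether $\Qab$ is ample.

One may study $\Gal(K)$ one prime at a time. Let $P$ be a $p$-Sylow subgroup of $\Gal(K)$ and $K^{(p)}$ its fixed field. Jarden \cite{JarP} shows that $K^{(p)}$ keeps the specialization property for $p$-groups, which he calls \textbf{$p$-Hilbertianity}. S.~Fried and Haran \cite{FH1} replace the class of $P$ by other canonical conjugacy classes $\Theta$ of subgroups, and show that countable $\Theta$-Hilbertian PAC fields have absolute Galois groups that are free in a suitable sense. In \cite{FH2} they compare two forms of $\Theta$-Hilbertianity over PAC and PRC fields. Bary-Soroker, Jarden and Neftin \cite{BJN} solve the split embedding problems of $p$-groups for $P$. For a number field and odd $p$ they write $P$ as a semidirect product of a free pro-$p$ group by $\mathbb{Z}_p$. Lubotzky and Neftin \cite{LN} show that the Sylow subgroups of $\Gal(K)$ do not determine a number field $K$.

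These works on Sylow subgroups concern the groups $P$ themselves. The way $P$ sits in $\Gal(K)$ is recorded by the normalizers of $p$-subgroups, and these are our subject. Let $L/K$ be a finite Galois extension with group $\Gamma$, let $Q$ be a $p$-Sylow subgroup of $\Gal(L)$, and let $N$ be its normalizer in $\Gal(K)$. Then $N$ maps onto $\Gamma$, and $N/Q=\Aut(L^{(p)}/K)$. As $L$ grows, with $Q=P\cap\Gal(L)$, the groups $N$ exhaust a dense subgroup of $\Gal(K)$. For a countable Hilbertian field $K$ we prove the following.
\begin{itemize}
\item The fixed field of $N$ is ample. Over it, the D\`ebes--Deschamps conjecture holds for all groups that the definition of $N$ allows (Theorems \ref{ample} and \ref{split}).
\item The group $N/Q$ depends only on $\Gamma$ and $p$. It is the free pro-$p'$ extension of $\Gamma$ of countable rank (Theorem \ref{weyl}). No cohomological hypothesis is needed. In particular, $\Aut(\mathbb{Q}^{(p)})$ is the free pro-$p'$ group of countable rank.
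\item If $\cd_p\Gal(K)\le1$, then $N$ itself depends only on $\Gamma$ and $p$, and is isomorphic to the corresponding normalizer in $\Fw$ (Theorem \ref{local FV}). This is the $p$-local form of the Fried--V\"olklein conjecture. It contains that of the Shafarevich conjecture.
\item For a number field and odd $p$, the normalizer of $P$ is a semidirect product by $\mathbb{Z}_p$ of a group that is free in the class of groups with a normal $p$-Sylow subgroup (Theorem \ref{number fields}).
\end{itemize}
The first three statements also hold when $K$ is merely a Galois extension of a Hilbertian field and is not separably closed. This includes $\Qsolv$, the maximal solvable extension of $\mathbb{Q}$, which is a motivating example of \cite{FH1}.

Our method extends the argument of Colliot-Th\'el\`ene that fields with pro-$p$ absolute Galois group are ample (\cite[Theorem 5.8.3]{JarAP}). That argument produces a divisor of degree prime to $p$, in which $Q$ must fix a point. A normalizer need not fix one. We use Hilbertianity to make the Galois action on the divisor highly transitive. Then $Q$ has exactly one shortest orbit, and $N$ preserves it. Specializations with large permutation groups are classically used to construct PAC fields (\cite[Chapter 18]{FJ}). Our combination of ampleness, Pop's theorem and specialization follows \cite{BJN}. Theorem \ref{weyl} should also be compared with \cite{FLP}, where each split embedding problem is solved by the automorphism group of a non-normal extension constructed for that problem. Here a single canonical field serves all problems with kernel of order prime to $p$.

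We do not prove the three conjectures themselves. The example of $\Qsolv$ shows that the local conclusions alone cannot imply them (Remark \ref{limits}).

\bigskip

Section \ref{prelim} collects the group theory and the facts on fields that we need. The theorems are proved in Section \ref{main}.

\begin{notation*}
We write $K_s$ for the separable closure of a field $K$ and $\Gal(K)$ for $\Gal(K_s/K)$. Groups are profinite, subgroups are closed, and homomorphisms are continuous. A prime $p$ is fixed throughout, and it may equal the characteristic. A finite group is a \textbf{$p'$-group} if its order is prime to $p$. It is \textbf{$p$-closed} if it has a normal $p$-Sylow subgroup. We denote these two classes by $p'$ and $\Np$. Both are closed under subgroups, quotients and finite direct products. A \textbf{curve} is smooth and absolutely irreducible, but need not be complete.
\end{notation*}

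\section{Preliminaries}\label{prelim}

\subsection{Sylow normalizers and Sylowian maps}

We begin with the Frattini argument in the forms that we use.

\begin{lem}\label{frattini}
Let $M$ be an open normal subgroup of $G$, let $Q$ be a $p$-Sylow subgroup of $M$, and let $N=N_G(Q)$.
\begin{enumerate}
\item[(a)] We have $NM=G$. The group $N\cap M$ is pro-$\Np$, with $p$-Sylow subgroup $Q$. The group $N$ contains a $p$-Sylow subgroup of $G$.
\item[(b)] If $N\le U\le G$, then $Q$ is a $p$-Sylow subgroup of $U\cap M$ and $N=N_U(Q)$.
\item[(c)] Let $\psi\colon G\to B$ be an epimorphism with $\ker\psi\le M$. Then $\psi(N)=N_B(\psi(Q))$. In particular, if $\psi(M)$ is $p$-closed, then $\psi(N)=B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $g\in G$, the groups $Q$ and $Q^g$ are conjugate in $M$, so $g\in NM$. The second assertion is clear. A $p$-Sylow subgroup $P\ge Q$ of $G$ satisfies $P\cap M=Q$, so $P\le N$.

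(b) This is immediate.

(c) Put $Z=\ker\psi$. If $\psi(g)$ normalizes $\psi(Q)$, then $Q$ and $Q^g$ are $p$-Sylow subgroups of $QZ\le M$. Hence $Q^g=Q^z$ for some $z\in Z$, and $g\in NZ$. The reverse inclusion is clear. If $\psi(M)$ is $p$-closed, its $p$-Sylow subgroup $\psi(Q)$ is normal in $B$.
\end{proof}

\begin{rem}
Fix a $p$-Sylow subgroup $P$ of $G$. The groups $N_G(P\cap M)$ increase as $M$ decreases, and by (a) their union is dense in $G$. This union contains the normalizer of every open subgroup $R$ of $P$. Indeed, if $P\cap M\le R$, then $P\cap M=R\cap M$. (The union is the commensurator of $P$, studied in \cite{Reid}.) Thus the groups $N$ control the normalizers of all open subgroups of $P$.
\end{rem}

\begin{ex}\label{sylowian}
Following \cite{FH1}, a \textbf{Sylowian map} assigns to each group $G$ a conjugacy class $\Theta(G)$ of subgroups, compatibly with epimorphisms, such that $\Theta(U)=\{U\}$ for $U\in\Theta(G)$. By Lemma \ref{frattini}(c) with $M=G$, the class of the groups $N_G(P)$ defines a Sylowian map. By the Schur--Zassenhaus theorem (\cite[Theorem 2.3.15]{RZ}), $P$ has complements in $N_G(P)$ and they are all conjugate. These complements define a second Sylowian map.
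\end{ex}

The next lemma is what allows us to pass from $Q$ to its normalizer.

\begin{lem}\label{orbits}
Let $k\ge0$ and $t=p^{k+1}$. Let $G$ be a $t$-transitive permutation group of degree $n\ge t$, where $n\equiv p^k \pmod t$. Then a $p$-Sylow subgroup $P$ of $G$ has exactly one orbit of size $p^k$.
\end{lem}

\begin{proof}
Let $a_i$ be the number of orbits of $P$ of size $p^i$. We claim that $a_i<p$ for $i\le k$. Otherwise, let $\Delta$ be the union of $p$ orbits of size $p^i$. Since $|\Delta|\le t$, the setwise stabilizer of $\Delta$ in $G$ maps onto $\Sym(\Delta)$. It contains $P$ as a $p$-Sylow subgroup, so $P$ maps onto a $p$-Sylow subgroup of $\Sym(\Delta)$. But the latter is transitive, because $|\Delta|$ is a power of $p$. This contradiction proves the claim.

Now $\sum_{i\le k}a_ip^i\equiv n\equiv p^k\pmod t$. By the uniqueness of expansions in base $p$, we get $a_k=1$.
\end{proof}

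\subsection{Embedding problems and the field crossing argument}

In this subsection $\Gamma$ is a finite group and $\C$ is one of the classes $p'$ and $\Np$.

\begin{defu}
A \textbf{finite embedding problem} for a group $E$ is a pair of epimorphisms $(\varphi\colon E\to A,\ \alpha\colon B\to A)$ with $B$ finite. It is \textbf{split} if $\alpha$ has a section. A \textbf{weak solution} is a homomorphism $\gamma\colon E\to B$ with $\alpha\gamma=\varphi$. A \textbf{solution} is a surjective weak solution.

A \textbf{pro-$\C$ extension of $\Gamma$} is a group $E$ with an epimorphism $\pi\colon E\to\Gamma$ whose kernel is pro-$\C$. A \textbf{$\C$-embedding problem} for $E$ is a finite embedding problem $(\varphi,\alpha)$ for which $\pi=\rho\varphi$ with some $\rho\colon A\to\Gamma$, and $\ker(\rho\alpha)\in\C$.
\end{defu}

\begin{defu}
Let $R$ be the kernel of an epimorphism $\Fw\to\Gamma$, and let $R/R^\C$ be the maximal pro-$\C$ quotient of $R$. We call
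$$\Fw(\Gamma,\C)=\Fw/R^\C$$
the \textbf{free pro-$\C$ extension of $\Gamma$} of countable rank. For $\Gamma=1$ it is the free pro-$\C$ group $\Fw(\C)$ of countable rank.
\end{defu}

The following is Iwasawa's criterion, relative to $\Gamma$. It shows in particular that $\Fw(\Gamma,\C)$ does not depend on the epimorphism chosen.

\begin{lem}\label{iwasawa}
A countably based pro-$\C$ extension $E$ of $\Gamma$ is isomorphic over $\Gamma$ to $\Fw(\Gamma,\C)$ if and only if every $\C$-embedding problem for $E$ has a solution.
\end{lem}

\begin{proof}
Put $E'=\Fw(\Gamma,\C)$. A $\C$-embedding problem for $E'$ gives a finite embedding problem for $\Fw$, which has a solution (\cite[Theorem 24.8.1]{FJ}). This solution maps $R$ into $\ker(\rho\alpha)\in\C$, so it factors through $E'$. This proves one implication.

For the other, choose descending bases $(U_n)$ and $(U_n')$ of open normal subgroups of $E$ and $E'$. We construct epimorphisms $\varphi_n\colon E\to A_n$ and $\varphi_n'\colon E'\to A_n$, compatible with maps $A_{n+1}\to A_n$, starting from $A_0=\Gamma$. For even $n$, let $\varphi_{n+1}$ be the quotient map onto $A_{n+1}=E/(U_n\cap\ker\varphi_n)$. Let $\varphi_{n+1}'$ solve the $\C$-embedding problem $(\varphi_n',A_{n+1}\to A_n)$. For odd $n$, exchange the roles of $E$ and $E'$. Both groups are then isomorphic to $\varprojlim A_n$ over $\Gamma$.
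\end{proof}

\begin{lem}\label{weak and split}
Let $E$ be a pro-$\C$ extension of $\Gamma$. Suppose that all $\C$-embedding problems for $E$ have weak solutions and that the split ones have solutions. Then all of them have solutions.
\end{lem}

\begin{proof}
Let $\gamma$ be a weak solution of $(\varphi,\alpha)$. Put $B_0=\gamma(E)$ and $B'=B\times_AB_0$. The projection $B'\to B_0$ is split by the diagonal. The kernel of $B'\to\Gamma$ is a subgroup of $\ker(\rho\alpha)\times\ker(\rho\alpha)$, so it lies in $\C$. Hence $(\gamma\colon E\to B_0,\ B'\to B_0)$ has a solution. Its composition with the surjective projection $B'\to B$ solves $(\varphi,\alpha)$.
\end{proof}

Given an $\Np$-embedding problem, let $O$ be the $p$-Sylow subgroup of $\ker(\rho\alpha)$. It is normal in $B$, and $\alpha(O)$ is the $p$-Sylow subgroup of $\ker\rho$. We put
$$\bar B=B/O,\qquad \bar A=A/\alpha(O).$$
The natural map $B\to A\times_{\bar A}\bar B$ is surjective, and its kernel is the $p$-group $O\cap\ker\alpha$.

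\begin{lem}\label{p-layer}
Let $E$ be a pro-$\Np$ extension of $\Gamma$ and let $Q$ be the $p$-Sylow subgroup of $\ker\pi$. Suppose that $\cd_pE\le1$ and that every $p'$-embedding problem for $E/Q$ has a weak solution. Then every $\Np$-embedding problem for $E$ has a weak solution.
\end{lem}

\begin{proof}
The map $E\to\bar A$ factors through $E/Q$, and $(E/Q\to\bar A,\ \bar B\to\bar A)$ is a $p'$-embedding problem. A weak solution of it, together with $\varphi$, defines a homomorphism $E\to A\times_{\bar A}\bar B$. Since $\cd_pE\le1$, homomorphisms from $E$ lift through extensions whose kernel is a $p$-group (\cite[I.3.4]{Ser}). So this one lifts to $B$.
\end{proof}

Weak solutions will come from points on curves, by the standard field crossing argument (cf.\ \cite[Section 11.6]{FJ}).

\begin{prop}\label{crossing}
Let $F$ be an infinite field and let $(\varphi\colon\Gal(F)\to A,\ \alpha\colon B\to A)$ be a finite embedding problem. There is a curve $X$ over $F$ such that, for every $x\in X(F_s)$, the restriction of $\varphi$ to $\Gal(F(x))$ lifts to a homomorphism into $B$.
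\end{prop}

\begin{proof}
Let $F'$ be the fixed field of $\ker\varphi$, and identify $A$ with $\Gal(F'/F)$. Let $U$ be the open subset of the regular representation of $B$ over $F$ on which the coordinates are distinct. The group $B$ acts freely on $U$, and it acts on $F'$ through $A$. Let $V$ be the quotient of $U_{F'}$ by the diagonal action.

Then $U_{F'}\to V$ is an \'etale Galois cover with group $B$. Its quotient by $\ker\alpha$ is $V_{F'}=(U/\ker\alpha)_{F'}$. Hence $V$ is smooth and absolutely irreducible. For $x\in V(F_s)$, the action of $\Gal(F(x))$ on the fiber over $x$ defines a homomorphism $\gamma$ into $B$. After a conjugation in $B$, the map $\alpha\gamma$ is the restriction of $\varphi$. By Bertini's theorem (\cite[Section 10.5]{FJ}), $V$ contains a curve $X$ defined over $F$.
\end{proof}

\subsection{Hilbertian fields and ample fields}

A field $F$ is \textbf{ample} if every curve over $F$ with an $F$-rational point has infinitely many. It is \textbf{PAC} if every absolutely irreducible variety over $F$ has an $F$-rational point. We use the following published results.
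\begin{enumerate}
\item[(F1)] Let $K$ be Hilbertian and $L/K$ finite separable. Then $L$ is Hilbertian. If $S$ is a nonempty open subset of an affine space over $K$, and $Z\to S$ is a finite \'etale cover that is irreducible over $L$, then the fiber over some $s\in S(K)$ is irreducible over $L$ (\cite[Corollary 12.2.3]{FJ}).
\item[(F2)] Let $K$ be a Galois extension of a Hilbertian field. Then every proper finite separable extension of $K$ is Hilbertian (Weissauer, \cite[Theorem 13.9.1]{FJ}).
\item[(F3)] Let $K$ be Hilbertian and let $(\varphi,\alpha)$ be a finite embedding problem for $\Gal(K)$. If the problem $(\varphi\circ\res,\alpha)$ for $\Gal(K(t))$ has a solution, then so has $(\varphi,\alpha)$ (\cite[Section 16.4]{FJ}).
\item[(F4)] Let $F$ be ample and let $(\varphi,\alpha)$ be a finite split embedding problem for $\Gal(F)$. Then the problem $(\varphi\circ\res,\alpha)$ for $\Gal(F(t))$ has a solution (\cite{Pop}, \cite[Theorem 5.9.2]{JarAP}).
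\item[(F5)] An algebraic extension of an infinite field $F$ is PAC if every absolutely irreducible plane curve over $F$ has a point in it (\cite[Theorem 11.2.3]{FJ}).
\end{enumerate}

The curve in the next proposition need not have a smooth completion. Thus imperfect fields are allowed.

\begin{prop}\label{transitive}
Let $K$ be Hilbertian, $L/K$ a finite separable extension, $X$ a curve over $K$ with a closed point $z$ of degree $d$, and $t\ge1$. For every sufficiently large multiple $n$ of $d$ there is a $\Gal(K)$-stable set $\Omega\subseteq X(K_s)$ of $n$ points on which $\Gal(L)$ acts $t$-transitively.
\end{prop}

\begin{proof}
We may assume that $t\ge2$. Let $C$ be the regular projective completion of $X$. Over the algebraic closure $\tilde K$ it is integral, of arithmetic genus $g$, say. Take $n>2g+t$, put $D=(n/d)z$, and regard $V=H^0(C,\mathcal O(D))$ as an affine space over $K$.

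Let $\Sigma$ be an effective divisor of degree at most $t$ on $X_{\tilde K}$. Since $\deg(D-\Sigma)>2g-2$, we have $H^1(C_{\tilde K},\mathcal O(D-\Sigma))=0$. Hence the sections that vanish on $\Sigma$ form a subspace of codimension $\deg\Sigma$ in $V_{\tilde K}$.

In particular, the sections with a multiple zero in $X$ lie in a proper closed subset of $V$. The section with divisor $D$ has no zero in the finite set $C\smallsetminus X$. So there is a nonempty open subset $S\subseteq V$ consisting of sections with $n$ distinct zeros, all of them in $X$. The scheme
$$Z=\{(s,x_1,\dots,x_t)\in S\times X^t\mid s(x_i)=0\text{ for all }i,\ \ x_i\ne x_j\text{ for }i\ne j\}$$
is a finite \'etale cover of $S$. By the codimension count, $Z$ is also open in a vector bundle over the variety of $t$-tuples of distinct points of $X$. Therefore $Z$ is absolutely irreducible.

By (F1), there is $s\in S(K)$ whose fiber in $Z$ is irreducible over $L$. Let $\Omega$ be the set of zeros of $s$. The irreducibility says that $\Gal(L)$ is transitive on the $t$-tuples of distinct points of $\Omega$.
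\end{proof}

\section{Main results}\label{main}

Throughout this section, $K$ is a Galois extension of a Hilbertian field, and $K\neq K_s$. In particular, $K$ may be any Hilbertian field. We fix a finite Galois extension $L/K$ and a $p$-Sylow subgroup $Q$ of $\Gal(L)$, and we put
$$\Gamma=\Gal(L/K),\qquad N=N_{\Gal(K)}(Q).$$
Let $L^{(p)}$ be the fixed field of $Q$ and let $F$ be the fixed field of $N$. Then $N/Q=\Gal(L^{(p)}/F)=\Aut(L^{(p)}/K)$. By Lemma \ref{frattini}(a), $N$ is a pro-$\Np$ extension of $\Gamma$ and $N/Q$ is a pro-$p'$ extension of $\Gamma$.

\subsection{The fixed field of a Sylow normalizer}

\begin{lem}\label{descent}
Replacing $(K,L)$ by $(K',K'L)$, where $K'/K$ is a finite subextension of $F/K$, does not change $\Gamma$, $Q$, $N$ or $F$. Every sufficiently large such $K'$ is Hilbertian.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{frattini}(a) and (b). By (F2), the second follows once we show that $F\ne K$.

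Suppose that $F=K$. Then $Q$ is normal in $\Gal(L)$, so $\Gal(L)$ is pro-$\Np$. Choose a finite separable extension $L'$ of $L$ with $L'\ne K$. By (F2), $L'$ is Hilbertian, so $S_n$ is a quotient of $\Gal(L')$ for every $n$. But $S_n$ is not $p$-closed for $n\ge\max(5,p)$.
\end{proof}

Thus, given finitely many objects defined over $F$, we may assume that they are defined over $K$ and that $K$ is Hilbertian.

\begin{prop}\label{points}
Let $X$ be a curve over $F$.
\begin{enumerate}
\item[(a)] There is $x\in X(K_s)$ whose stabilizer $N_x=\Gal(F(x))$ satisfies $N_xQ=N$.
\item[(b)] If $X(F)$ is nonempty, then it is infinite.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{descent}, we may assume that $K$ is Hilbertian and that $X$ is defined over $K$. In case (b) we may also assume that $X(K)\ne\emptyset$. Choose a closed point of $X$ of degree $d$, with $d=1$ in case (b). Write $d=p^kd_0$ with $p\nmid d_0$, and put $t=p^{k+1}$. There are arbitrarily large multiples $n$ of $d$ with $n\equiv p^k\pmod t$.

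For such an $n$, take $\Omega$ as in Proposition \ref{transitive}. The image of $\Gal(L)$ in $\Sym(\Omega)$ is $t$-transitive, and the image of $Q$ is a $p$-Sylow subgroup of it. By Lemma \ref{orbits}, $Q$ has a unique orbit $\Delta\subseteq\Omega$ of size $p^k$. The group $N$ acts on $\Omega$ and permutes the orbits of $Q$, so it preserves $\Delta$. As $Q$ is transitive on $\Delta$, every $x\in\Delta$ satisfies $N_xQ=N$. This proves (a).

In case (b) we have $k=0$. So $\Delta$ is a single point, and this point lies in $X(F)$. Its degree over $K$ is $n$, because $\Gal(K)$ is transitive on $\Omega$. Different values of $n$ therefore give different points.
\end{proof}

Part (b) says the following.

\begin{theorem}\label{ample}
The field $F$ is ample.
\end{theorem}

The field $F$ is not Hilbertian, since its finite extension $FL$ has only $p$-closed Galois groups. Nevertheless, it satisfies the D\`ebes--Deschamps conjecture as far as this restriction permits.

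\begin{theorem}\label{split}
Every split $\Np$-embedding problem for $N$ has a solution.
\end{theorem}

\begin{proof}
Let $(\varphi\colon N\to A,\ \alpha\colon B\to A)$ be such a problem, with $\rho\colon A\to\Gamma$. By Theorem \ref{ample} and (F4), there is an epimorphism $\delta\colon\Gal(F(t))\to B$ with $\alpha\delta=\varphi\circ\res$.

For every sufficiently large finite subextension $K'$ of $F/K$, the maps $\varphi$ and $\delta$ extend to epimorphisms
$$\varphi'\colon\Gal(K')\to A,\qquad \delta'\colon\Gal(K'(t))\to B,$$
such that $\alpha\delta'=\varphi'\circ\res$ and $\rho\varphi'$ is the restriction to $L$. By Lemma \ref{descent}, we may assume that $K'=K$ and that $K$ is Hilbertian. Then (F3) gives an epimorphism $\gamma\colon\Gal(K)\to B$ with $\alpha\gamma=\varphi'$.

Since $\rho\alpha\gamma$ is the restriction to $L$, we have $\ker\gamma\le\Gal(L)$ and $\gamma(\Gal(L))=\ker(\rho\alpha)$. The latter group is $p$-closed. By Lemma \ref{frattini}(c), $\gamma(N)=B$. Thus $\gamma|_N$ is a solution.
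\end{proof}

\subsection{The automorphism group of $L^{(p)}$}

A non-split embedding problem over $K$ may have no weak solution. If its kernel has order prime to $p$, the obstruction always disappears over $F$.

\begin{theorem}\label{weyl}
Every $p'$-embedding problem for $N/Q$ has a solution. If $K$ is countable, then there is an isomorphism over $\Gamma$
$$\Aut(L^{(p)}/K)=N/Q\cong\Fw(\Gamma,p').$$
\end{theorem}

\begin{proof}
Let $(\varphi\colon N/Q\to A,\ \alpha\colon B\to A)$ be a $p'$-embedding problem, with $\rho\colon A\to\Gamma$. We view $\varphi$ as a map on $N=\Gal(F)$. Let $X$ be the curve given by Proposition \ref{crossing}, and choose $x$ as in Proposition \ref{points}(a). There is then a homomorphism $\gamma\colon N_x\to B$ with $\alpha\gamma=\varphi|_{N_x}$.

The pro-$p$ group $N_x\cap Q$ lies in $\Gal(L)$. So $\gamma$ maps it into the $p'$-group $\ker(\rho\alpha)$, and hence kills it. Therefore $\gamma$ factors through
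$$N_x/(N_x\cap Q)\cong N_xQ/Q=N/Q,$$
and it defines a weak solution.

If the problem is split, Theorem \ref{split} gives a solution $N\to B$. It kills $Q$, for the same reason. By Lemma \ref{weak and split}, every $p'$-embedding problem for $N/Q$ has a solution. If $K$ is countable, then $N/Q$ is countably based, and Lemma \ref{iwasawa} applies.
\end{proof}

\begin{cor}
The natural map $N/Q\to\Out(Q)$ is injective. In particular, for a $p$-Sylow subgroup $P$ of $\Gal(\mathbb Q)$, the group $\Aut(\mathbb Q^{(p)})$ is isomorphic to $\Fw(p')$ and embeds in $\Out(P)$.
\end{cor}

\begin{proof}
Let $g\in N\smallsetminus Q$. Choose a finite quotient $\varphi\colon N\to A$ of $N/Q$ through which $N\to\Gamma$ factors and such that $\varphi(g)\ne1$. By Theorem \ref{split}, $\varphi$ lifts to an epimorphism $N\to\mathbb F_p[A]\rtimes A$, which maps $Q$ onto $\mathbb F_p[A]$. Conjugation by $g$ acts nontrivially on this abelian quotient of $Q$. So it is not an inner automorphism of $Q$. For the last assertion, apply Theorem \ref{weyl} with $L=K=\mathbb Q$.
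\end{proof}

The second Sylowian map of Example \ref{sylowian} attaches a canonical PAC field to $K$.

\begin{cor}
Let $L=K$ and let $H$ be a complement to $Q$ in $N$. Then the fixed field of $H$ is PAC. If $K$ is countable, then $H\cong\Fw(p')$.
\end{cor}

\begin{proof}
Let $X$ be a curve over $F$, and choose $x$ as in Proposition \ref{points}(a). A complement to $N_x\cap Q$ in $N_x$ is a complement to $Q$ in $N$, so it is conjugate to $H$. Hence $H$ fixes a conjugate of $x$ over $F$. Apply this to the smooth loci of plane curves and use (F5). Finally, $H\cong N/Q$.
\end{proof}

\subsection{Fields of cohomological dimension one}

We come to the $p$-local form of the Fried--V\"olklein conjecture.

\begin{theorem}\label{local FV}
Suppose that $K$ is countable. Then $N$ is isomorphic over $\Gamma$ to $\Fw(\Gamma,\Np)$ if and only if $\cd_p\Gal(K)\le1$.

In that case, let $R$ be the kernel of any epimorphism $\Fw\to\Gamma$. Then $N$ is isomorphic over $\Gamma$ to the normalizer in $\Fw$ of a $p$-Sylow subgroup of $R$.
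\end{theorem}

\begin{proof}
By Lemma \ref{frattini}(a), $\cd_pN=\cd_p\Gal(K)$. Suppose that this number is at most $1$. By Theorem \ref{weyl} and Lemma \ref{p-layer}, every $\Np$-embedding problem for $N$ has a weak solution. By Theorem \ref{split} and Lemma \ref{weak and split}, every such problem has a solution. Lemma \ref{iwasawa} now gives $N\cong\Fw(\Gamma,\Np)$.

The field $\tilde{\mathbb Q}(t)$ is countable and Hilbertian, and its absolute Galois group is $\Fw$, by Douady's theorem (see \cite[Chapter 9]{JarAP}). Applying the first paragraph to this field, we see that the normalizer in $\Fw$ of a $p$-Sylow subgroup of $R$ is also isomorphic over $\Gamma$ to $\Fw(\Gamma,\Np)$. This proves the last assertion. It also shows that $\cd_p\Fw(\Gamma,\Np)\le1$, which gives the converse implication.
\end{proof}

\begin{cor}\label{shafarevich}
Let $K$ be $\Qab$ or $\Qsolv$. For every prime $p$ and every finite Galois extension $L/K$, the normalizer in $\Gal(K)$ of a $p$-Sylow subgroup of $\Gal(L)$ is isomorphic to $\Fw(\Gal(L/K),\Np)$. In particular, the Sylow normalizers of $\Gal(\Qab)$, of $\Gal(\Qsolv)$ and of $\Fw$ at a given prime are isomorphic.
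\end{cor}

\begin{proof}
Both fields are Galois over $\mathbb Q$, and neither is algebraically closed. Both contain all roots of unity, so they have cohomological dimension at most $1$ (\cite[II.3.3]{Ser}).
\end{proof}

\begin{rem}\label{limits}
The group $\Gal(\Qsolv)$ has no nontrivial abelian quotient, so it is not free. Thus the conclusion of Theorem \ref{local FV}, even for all $p$ and all $L$, does not imply freeness. The theorem says that the normalizers $N$ carry no information beyond the finite groups $\Gamma$ that occur over $K$. It does not say which groups occur.
\end{rem}

\subsection{Number fields}

A number field has $\cd_p\Gal(K)\ge2$, so its Sylow normalizers are not free. They become free in the cyclotomic tower. The following theorem extends the decomposition of $P$ in \cite{BJN} to the normalizer of $P$.

\begin{theorem}\label{number fields}
Let $K$ be a number field, totally imaginary if $p=2$, and let $K_\infty$ be its cyclotomic $\mathbb Z_p$-extension. Let $N$ be the normalizer of a $p$-Sylow subgroup $P$ of $\Gal(K)$, and put $N_0=N\cap\Gal(K_\infty)$. Then
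$$N_0\cong\Fw(\Np)\qquad\text{and}\qquad N\cong N_0\rtimes\mathbb Z_p.$$
\end{theorem}

\begin{proof}
The group $P$ maps onto $\Gal(K_\infty/K)\cong\mathbb Z_p$, and this epimorphism splits. Hence $N\cong N_0\rtimes\mathbb Z_p$ and $N_0/(P\cap N_0)\cong N/P$. All nonarchimedean local degrees of $K_\infty$ are divisible by $p^\infty$, so $\cd_pN_0\le1$ (\cite[II.3.3, Proposition 9]{Ser}). By Theorem \ref{weyl} and Lemma \ref{p-layer}, with $\Gamma=1$, every $\Np$-embedding problem $(\varphi\colon N_0\to A,\ \alpha\colon B\to A)$ has a weak solution.

By Lemma \ref{iwasawa}, it remains to find a surjective one. By induction on the order of $C=\ker\alpha$, we may assume that $C$ is a minimal normal subgroup of $B$. We use the notation $O$, $\bar A$, $\bar B$ introduced before Lemma \ref{p-layer}. Either $C\cap O=1$ or $C\le O$.

Suppose that $C\cap O=1$. Then $B=A\times_{\bar A}\bar B$. By Theorem \ref{weyl}, the map $N_0\to\bar A$ lifts to an epimorphism onto $\bar B$. Together with $\varphi$, this defines a weak solution whose image maps onto both $A$ and $\bar B$. The order of the image is divisible by the coprime numbers $|\alpha(O)|=|O|$ and $|\bar B|$. So the image is $B$.

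Suppose that $C\le O$. Then $C$ meets the center of $O$, and by minimality it lies in that center. Thus $C$ is a simple $\mathbb F_p[\bar A]$-module. The map $N_0\to\bar A$ factors through $N_0/(P\cap N_0)\cong N/P$, so the action of $N_0$ on $C$ extends to $N$.

The weak solutions are in bijection with the group of cocycles $Z^1(N_0,C)$. If a weak solution is not surjective, its image meets $C$ trivially, by the minimality of $C$. Such a weak solution factors through $A$, so there are only finitely many of them. It therefore suffices to show that $Z^1(N_0,C)$ is infinite.

For every $m$, Theorem \ref{split} lifts $N\to\bar A$ to an epimorphism $N\to C^m\rtimes\bar A$. The $m$ coordinates of this map are linearly independent cocycles. Hence $Z^1(N,C)$ is infinite. A cocycle that vanishes on $N_0$ is determined by its value at one element of $N$ that generates $N/N_0$. So the restriction map $Z^1(N,C)\to Z^1(N_0,C)$ has finite kernel, and $Z^1(N_0,C)$ is infinite.
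\end{proof}

\begin{thebibliography}{JarAP}

\bibitem[BJN]{BJN}
L. Bary-Soroker, M. Jarden and D. Neftin,
\emph{The Sylow subgroups of the absolute Galois group $\Gal(\mathbb Q)$}, Advances in Mathematics \textbf{284} (2015), 186--212.

\bibitem[DD]{DD}
P. D\`ebes and B. Deschamps,
\emph{The regular inverse Galois problem over large fields}, in: Geometric Galois Actions 2, LMS Lecture Note Series \textbf{243} (1997), 119--138.

\bibitem[FLP]{FLP}
A. Fehm, F. Legrand and E. Paran,
\emph{Embedding problems for automorphism groups of field extensions}, Bulletin of the LMS \textbf{51} (2019), 732--744.

\bibitem[FH1]{FH1}
S. Fried and D. Haran,
\emph{$\Theta$-Hilbertianity}, Journal of Algebra \textbf{555} (2020), 36--51.

\bibitem[FH2]{FH2}
S. Fried and D. Haran,
\emph{$\Theta$-Hilbertianity and strong $\Theta$-Hilbertianity}, arXiv:2111.14784 (2021).

\bibitem[FJ]{FJ}
M. D. Fried and M. Jarden,
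\emph{Field Arithmetic}, 3rd edition, Springer, 2008.

\bibitem[FV]{FV}
M. D. Fried and H. V\"olklein,
\emph{The embedding problem over a Hilbertian PAC-field}, Annals of Mathematics \textbf{135} (1992), 469--481.

\bibitem[Jar1]{JarP}
M. Jarden,
\emph{$p$-Hilbertianity}, unpublished manuscript (2004), as described in \cite{FH2}.

\bibitem[Jar2]{JarAP}
M. Jarden,
\emph{Algebraic Patching}, Springer, 2011.

\bibitem[LN]{LN}
A. Lubotzky and D. Neftin,
\emph{Sylow-conjugate number fields}, arXiv:2201.04103 (2022).

\bibitem[Pop]{Pop}
F. Pop,
\emph{Embedding problems over large fields}, Annals of Mathematics \textbf{144} (1996), 1--34.

\bibitem[Re]{Reid}
C. D. Reid,
\emph{Local Sylow theory of totally disconnected, locally compact groups}, Journal of Group Theory \textbf{16} (2013), 535--555.

\bibitem[RZ]{RZ}
L. Ribes and P. Zalesskii,
\emph{Profinite Groups}, 2nd edition, Springer, 2010.

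\bibitem[Se]{Ser}
J.-P. Serre,
\emph{Galois Cohomology}, Springer, 1997.

\end{thebibliography}
\end{document}
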